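\documentclass[a4paper,11pt]{article}
\usepackage[UKenglish]{babel}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}
\newcommand{\E}{\mathrm{E}}
\newcommand{\cP}{\mathcal P}
\newcommand{\CS}{\mathit{CS}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\diag}{diag}
\newcommand{\dett}{\det\nolimits_2}

\title{Jackknife Instrumental Variable Inference under Latent Confounding:\\
Sharp Identification Thresholds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
This paper studies linear regression with many potentially weak instruments that
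are exogenous only after $r$ latent factors have been removed, as in genetic
studies with population stratification. The factors may have any strength and the
errors may be heteroskedastic. We determine, up to constants, the minimax rate of
estimation and the optimal radius of identification-robust confidence sets. With
$n$ observations and $k$ instruments, the familiar threshold $\sqrt k$ for the
concentration parameter is replaced by
$\sqrt{nk}\,(k^{-1/(2h)}+n^{-1/(2h+2)})$. Here $h=r$ for consistent estimation,
$h=2r$ for shrinking confidence sets when $r$ is known, and $h=2r+1$ when it is
not. A higher-order jackknife attains all three thresholds, including when the
factors are too weak for principal components to find. Once a single factor is
allowed, every confidence set of the usual jackknife width has minimal coverage
tending to zero.
\end{abstract}

\section{Introduction}

Applied work increasingly pools a large number of instrumental variables (IVs),
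each of which says little about the endogenous regressor. The theory for this
setting rests on one threshold. With $k$ instruments and concentration parameter
$\mu^2$, jackknife estimators are consistent if $\mu^2/\sqrt k\to\infty$, and
they converge at rate $\sqrt{\mu^2+k}/\mu^2$ (Chao and Swanson, 2005; Hausman et
al., 2012; Bekker and Crudu, 2015). No consistent procedure exists otherwise
(Mikusheva and Sun, 2022). Under the same condition, Crudu, Mellace and S\'andor
(2026) obtain Wald, Lagrange multiplier and distance tests, which they apply to
genetic instruments in the UK Biobank.

These results take the instruments to be exogenous given observed controls. In
Mendelian randomisation, however, genotypes are exogenous at best given ancestry,
which is not observed. The standard remedy is to control for principal components
(Price et al., 2006), and Crudu et al.\ (2026) include ten of them. Latent
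structure is known to survive this adjustment (Haworth et al., 2019; Zaidi and
Mathieson, 2020). There is a simple reason to expect this. The principal
components of $k$ variables miss a factor whose squared loadings sum to
$\theta<\sqrt{k/n}$ (Baik et al., 2005; Patterson et al., 2006), while such a
factor can move a jackknife estimand by an amount of order $n\theta/\mu^2$. This
heuristic suggests that adjustment requires $\mu^2\gg\sqrt{nk}$. It leaves open
what can be learned in the wide range between $\sqrt k$ and $\sqrt{nk}$.

This paper answers that question. We let $r$ latent factors of arbitrary strength
affect the instruments, the regressors and the structural error. For $h\ge1$
define
\begin{equation}\label{threshold}
\mu_h^2=\sqrt{nk}\,\bigl(k^{-1/(2h)}+n^{-1/(2h+2)}\bigr).
\end{equation}
Each task below is possible if and only if $\mu^2/\mu_h^2\to\infty$ for the
stated value of $h$. Confidence sets are required to be valid whatever the
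strength of the instruments.

\begin{center}
\begin{tabular}{lcl}
\toprule
Task, with $r\ge1$ factors present & $h$ & Threshold for $r=1$\\
\midrule
Consistent estimation & $r$ & $\sqrt k\,n^{1/4}+\sqrt n$\\
Shrinking confidence set, valid for $r$ factors & $2r$
 & $\sqrt k\,n^{1/3}+\sqrt n\,k^{1/4}$\\
Shrinking confidence set, valid for any number & $2r+1$
 & $\sqrt k\,n^{3/8}+\sqrt n\,k^{1/3}$\\
\bottomrule
\end{tabular}
\end{center}

The contribution has three parts. First, we construct a test, and hence a
confidence set, whose level holds in finite samples with no condition on the
strength of the instruments or of the factors. We also construct an estimator.
Both use the jackknife objective function together with finitely many
higher-order versions of it, and neither needs to recover the factors. Second, we
bound their errors and prove matching lower bounds, so that the optimal rates are
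known and not only the thresholds. The lower bounds hold with Gaussian,
homoskedastic errors. Third, the rates reveal two effects that are absent when the
instruments are exogenous. One is that estimation and robust inference have
different thresholds: inference with $r$ factors needs as much signal as
estimation with $2r$. The other is that protection is costly even when it is not
needed. If no factor is present, a confidence set that allows for one must be
$n^{1/4}$ times wider than the usual jackknife set, or else fail to shrink.

Earlier work combines factors and instruments in different ways. Bai and Ng
(2010) and Kapetanios and Marcellino (2010) use the factors as the valid
instruments. Granular IV methods (Gabaix and Koijen, 2024; Hahn et al., 2026) and
the factor-adjusted IV estimator of Liao et al.\ (2026) rely on estimating the
factor space and removing it. Koles\'ar et al.\ (2015) allow many invalid
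instruments whose direct effects are uncorrelated with the first stage, which
fails when a factor affects both equations. Huang et al.\ (2026) identify the
exogenous part of genetic instruments from several environments. Closest in
spirit are Zhu (2019) and Armstrong et al.\ (2022), who study the limits of
inference with weak factors in factor and panel models. To our knowledge, none of
the rates or thresholds obtained here was known for any $r\ge1$.

Several tools are borrowed. Estimating spectral moments by products of
independent sample averages follows Kong and Valiant (2018) and, more broadly,
Robins et al.\ (2008). Fitting a measure with few atoms to noisy moments is the
approach of Wu and Yang (2020) to finite mixtures. Excess variance of a polygenic
score is used as a diagnostic by Yengo et al.\ (2018). The lower bounds use the
information-percolation inequality of Abbe and Boix-Adser\`a (2020) and Polyanskiy
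and Wu (2020). The new ingredients are a determinant inequality that turns
closeness of matrix moments into closeness of IV coefficients, and a least
favourable design in which the factors link the instruments in a chain.

Section \ref{model} presents the model, the procedures and the upper bounds.
Section \ref{lower} gives the lower bounds and the thresholds. Section
\ref{implem} discusses implementation and Section \ref{conclusion} concludes. All
proofs are in the Appendix.

We use the following notation. For a symmetric matrix $Q$ and a vector $a$, put
$Q[a]=a'Qa$. The symbol $\preceq$ is the positive semidefinite order, and
$\pm Q\preceq V$ means $-V\preceq Q\preceq V$. The Euclidean and operator norms
are $\|\cdot\|$, the Frobenius norm is $\|\cdot\|_F$, $\iota$ is a vector of ones
and $x\wedge y=\min\{x,y\}$. The letters $c$ and $C$ denote positive constants
that may change between occurrences and never depend on $n$, $k$, $\mu^2$ or the
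law of the data.

\section{Model and test statistics}\label{model}

Consider $n$ independent and identically distributed observations from
\begin{align*}
y_i&=X_i'\beta+\varepsilon_i,\\
Z_i&=\Lambda f_i+e_i,
\end{align*}
where $X_i\in\mathbb R^g$, $Z_i\in\mathbb R^k$ and $g$ is fixed. The factors
$f_i$, the loadings $\Lambda$ and the idiosyncratic components $e_i$ are
unobserved. Write
\[
W_i=(y_i,X_i')',\qquad \Omega=\E[W_iW_i'],\qquad \Gamma=\E[Z_iW_i'],\qquad
A=\Lambda\Lambda',\qquad a_b=(1,-b')'.
\]
The following conditions are imposed with a fixed constant $K\ge1$.

\begin{assumption}\label{a1}
$\E[f_if_i']=I$, $\E[e_if_i']=0$ and $\E[e_i\varepsilon_i]=0$.
\end{assumption}

\begin{assumption}\label{a2}
Observation $i$ includes a diagonal $k\times k$ matrix $D_i$ such that
$\max_j\E[D_{i,jj}^4]\le K$ and $\|\E[D_i]-\E[e_ie_i']\|\le K/\sqrt n$.
\end{assumption}

\begin{assumption}\label{a3}
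For every $v\ne0$, $\E\exp\{(v'Z_i)^2/(K\,v'(I+A)v)\}\le2$. Moreover, $\Omega$ is
positive definite and $\E[(a'W_i)^4]\le K\,\Omega[a]^2$ for every $a$.
\end{assumption}

\begin{assumption}\label{a4}
$\E[\varepsilon_i^2]\le K$ and $\E[X_iX_i']\preceq KI$.
\end{assumption}

Assumption \ref{a1} makes only $e_i$ exogenous. The factors may be correlated
with $X_i$ and $\varepsilon_i$ in any way, and the size of $\Lambda$ is
unrestricted. Assumption \ref{a3} asks for sub-Gaussian instruments but only four
moments of $W_i$. Neither homoskedasticity nor a linear first stage is assumed.
Assumption \ref{a4} fixes the units in which errors in $\beta$ are measured.

Assumption \ref{a2} is what distinguishes $e_i$ from the factors. It holds with
$D_i=I$ when the idiosyncratic covariance is known and normalised to $I$. If that
covariance is diagonal but unknown, it holds with $D_i=\diag(Z_{ij}^2)$, for a
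suitable $K$, provided $\max_jA_{jj}=O(n^{-1/2})$. In the standard model of
genetic ancestry it holds with no restriction on the loadings.

\begin{example}[Genetic instruments]
Given ancestry, let the genotypes $S_j\in\{0,1,2\}$ be independent
$\mathrm{Binomial}(2,p_j)$ variables, with $p_j$ affine in the factors. The
idiosyncratic variance of $S_j$ is $\E[2p_j(1-p_j)]=\Pr(S_j=1)$, so the
heterozygosity indicator estimates it without bias (cf.\ Chen and Storey, 2015).
To remove means, difference all variables within disjoint pairs of individuals.
Then $Z_i=(S-\tilde S)/\sqrt2$ and
$D_i=\diag(1\{S_j=1\}+1\{\tilde S_j=1\})/2$ satisfy Assumption \ref{a2}.
\end{example}

Let $\Pi=\E[e_iX_i']$, and let $Q_\Lambda$ be the projection on the orthogonal
complement of the columns of $\Lambda$. We denote by $\cP_r(\mu^2)$ the set of
structural laws that satisfy Assumptions \ref{a1} to \ref{a4}, have at most $r$
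factors, and obey
\begin{equation}\label{strength}
n\,\lambda_{\min}(\Pi'Q_\Lambda\Pi)\ge\mu^2 .
\end{equation}
With no factors and standardised instruments, the left side is the usual
concentration parameter. The class $\cP_r(0)$ imposes no identification
condition, and $r=\infty$ means that any finite number of factors is allowed. The
rates are expressed through
\[
\kappa=\frac{\mu^2}{\sqrt{nk}},\qquad
\zeta=\frac1{\sqrt k}+\frac{\sqrt k}{\mu^2}.
\]

\subsection{Tests and confidence sets}

With $\eta=\E[f_i\varepsilon_i]$, Assumption \ref{a1} gives
\begin{equation}\label{basic}
\Gamma a_\beta=\Lambda\eta,\qquad \|\eta\|^2\le\Omega[a_\beta].
\end{equation}
Hence $\E[v'Z_i\,\varepsilon_i]^2\le\Omega[a_\beta]A[v]$. A combination of
instruments can be invalid only to the extent that it has excess variance.
Principal components search for excess variance in all $k$ directions. We measure
it only along the directions generated by $\Gamma$.

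Fix an integer $J\ge1$ and a level $\alpha\in(0,1)$. Take disjoint folds
$0,1,\dots,J+2$, each of size $m=\lfloor n/(J+3)\rfloor$. Let $\widehat A_l$ and
$\widehat\Gamma_l$ be the averages of $Z_iZ_i'-D_i$ and $Z_iW_i'$ over fold $l$,
and let $\widehat\Omega=n^{-1}\sum_iW_iW_i'$. Put
\[
\tau=C_0\sqrt{k/n},\qquad \lambda=C_1/\sqrt k,\qquad
G=\tfrac12(\widehat A_0+\tau I)^{-1}.
\]
The constants $C_0=C_0(K,J)$ and $C_1=C_1(K,J,g,\alpha)$ are chosen in
Proposition \ref{good}. The weight $G$ damps strong factors without discarding
any direction. For $j=0,\dots,J$, let $\widehat M_j$ be the symmetric part of
\begin{equation}\label{Mhat}
\widehat\Gamma_{J+1}'\,G\,(\widehat A_1G)\cdots(\widehat A_jG)\,
\widehat\Gamma_{J+2},
\end{equation}
and set $\widehat V=\widehat M_0+\tau\widehat\Omega$. The function
$b\mapsto\widehat M_0[a_b]$ is a split-sample version of the jackknife objective
function (Angrist and Krueger, 1995; Angrist et al., 1999). The higher-order
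terms follow the same rule that no observation is multiplied by itself.

The target of $\widehat M_j$ is $M_j=\Gamma'G(AG)^j\Gamma$. This is the $j$th
moment of a matrix-valued measure with one atom at zero, which carries the
exogenous variation, and one atom for each factor. Accordingly, a \emph{spectrum}
$N$ of \emph{order} $L$ consists of a $(g+1)\times(g+1)$ matrix $H\succeq0$,
points $t_1,\dots,t_L\in(0,1]$ and vectors
$\gamma_1,\dots,\gamma_L\in\mathbb R^{g+1}$. For a function $\phi$ on $[0,1]$ we
write
\[
N(\phi)=\phi(0)H+\sum_{l=1}^L\phi(t_l)\gamma_l\gamma_l' .
\]
A pair $(b,N)$ is \emph{feasible} if
\begin{gather}
Ha_b=0,\qquad \sum_{l=1}^L\frac{(\gamma_l'a_b)^2}{t_l}\le2\,\widehat\Omega[a_b],
\label{feas1}\\
\pm\bigl(N(t^j)-\widehat M_j\bigr)\preceq\lambda\widehat V,\qquad j=0,\dots,J.
\label{feas2}
\end{gather}
Condition \eqref{feas1} is the counterpart of \eqref{basic}, and \eqref{feas2}
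says that $N$ fits the data. If $\widehat A_0+\tau I$ is not positive definite,
no pair is declared feasible. For $\bar r\in\{1,2,\dots,\infty\}$ define
\[
\CS_{\bar r}=\{b:\ (b,N)\text{ is feasible for some $N$ of order at most }\bar r\}.
\]
The \emph{radius} of a set $\mathcal S$ is
$\rad(\mathcal S)=\sup_{b\in\mathcal S}\|b-\beta\|$. When $r$ factors are present
and $\bar r\ge\max\{r,1\}$ are allowed for, put
\begin{equation}\label{ell}
h=\begin{cases}2r,&\bar r=r,\\2r+1,&\bar r>r,\end{cases}
\qquad\qquad \ell_h^2=\frac{\zeta^{1/h}}{\kappa}.
\end{equation}

\begin{theorem}\label{thmCS}
Let $c_0=C_0^{-2}$. There are constants $k_0$ and $C$, depending only on
$(K,J,g,\alpha)$, such that the following hold for $k_0\le k\le c_0n$ and
$\mu^2>0$.
\begin{enumerate}
\item $P(\beta\in\CS_{\bar r})\ge1-\alpha$ for every $P\in\cP_{\bar r}(0)$.
\item If $0\le r\le\bar r$ and $2r+1\le J$, then
$P\bigl(\rad(\CS_{\bar r})\wedge1\le C\ell_h\bigr)\ge1-\alpha$ for every
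$P\in\cP_r(\mu^2)$.
\item $P\bigl(\rad(\CS_\infty)\wedge1\le C\kappa^{-1/2}\bigr)\ge1-\alpha$ for
every $P\in\cP_\infty(\mu^2)$.
\end{enumerate}
\end{theorem}

The set $\CS_\infty$ uses neither $\mu^2$ nor $r$, and it attains the radius
$\ell_{2r+1}$ for all $r\le(J-1)/2$ at once. A linear restriction on $\beta$ is
tested by rejecting when no point of $\CS_{\bar r}$ satisfies it. By part 1, this
test has level $\alpha$ without any identification condition on the unrestricted
coefficients.

\subsection{Estimation}

The \emph{strength} $\sigma(N)$ of a spectrum is the smallest eigenvalue of the
lower right $g\times g$ block of $H$. Among feasible pairs of order at most $r$,
choose one whose strength is at least half the supremum, and call its first
component $\widehat\beta_r$. If there is none, put
$\widehat\beta_r=0$.\footnote{The supremum is finite by \eqref{feas2}. The
feasible set is semialgebraic, so the choice can be made measurably.} For $r\ge1$
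let
\begin{equation}\label{delta}
\delta_r^2=\frac1\kappa\max\left\{\Bigl(\frac\zeta{\sqrt k}\Bigr)^{1/(2r)},
\ \Bigl(\frac\zeta{\sqrt n}\Bigr)^{1/(2r+1)}\right\}.
\end{equation}

\begin{theorem}\label{thmEst}
In the setting of Theorem \ref{thmCS}, let $r\ge1$ and $2r+1\le J$. Then
\[
P\bigl(\|\widehat\beta_r-\beta\|\wedge1\le C\delta_r\bigr)\ge1-\alpha
\qquad\text{for every }P\in\cP_r(\mu^2).
\]
\end{theorem}

To interpret \eqref{delta}, let $\delta_0=\sqrt{\mu^2+k}/\mu^2$ be the jackknife
rate with exogenous instruments, so that $\delta_0^2=\zeta/(\kappa\sqrt n)$. When
the second term in the maximum dominates,
\[
\delta_r=\delta_0^{1/(2r+1)}\,\bigl(\kappa^{-1/2}\bigr)^{2r/(2r+1)} .
\]
The rate is then a weighted geometric mean of the jackknife rate and the rate in
part 3 of Theorem \ref{thmCS}, whose threshold is $\sqrt{nk}$.

\section{Lower bounds and identification thresholds}\label{lower}

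The next result shows that $\delta_r$ and $\ell_h$ cannot be improved. It applies
to every measurable procedure, and therefore to every way of adjusting for
principal components of the instruments.

\begin{theorem}\label{thmLow}
Fix $g\ge1$, $r\ge0$, $K\ge5r+6$ and $\epsilon\in(0,1)$. There are constants
$c>0$ and $k_1$, depending only on $(g,r,\epsilon)$, such that the following hold
for $k_1\le k\le n$ and $0<\mu^2\le n$.
\begin{enumerate}
\item If $r\ge1$, every estimator $\widetilde\beta$ satisfies
\[
\sup_{P\in\cP_r(\mu^2)}P\bigl(\|\widetilde\beta-\beta\|\ge c(\delta_r\wedge1)\bigr)
\ge\frac{1-\epsilon}2 .
\]
\item If $\bar r\ge\max\{r,1\}$ and $h$ is as in \eqref{ell}, every confidence
set $\mathcal S$ satisfies
\[
\sup_{P\in\cP_r(\mu^2)}P\bigl(\rad(\mathcal S)\ge c(\ell_h\wedge1)\bigr)
\ \ge\ \inf_{P\in\cP_{\bar r}(0)}P(\beta\in\mathcal S)-\epsilon .
\]
\end{enumerate}
Both statements remain true if the classes are restricted to jointly Gaussian
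laws with $D_i=\E[e_ie_i']=I$. If $\delta_r$, respectively $\ell_h$, exceeds a
sufficiently large constant, one may also impose $\Lambda'\Pi=0$.
\end{theorem}

By the last sentence, the order of the thresholds is unchanged when the first
stage is exactly orthogonal to the loadings. Combining the three theorems gives
the characterisation announced in the Introduction.

\begin{corollary}\label{corThr}
Fix $g$, $r$, $\alpha$ and $K\ge5r+6$, and take $J=2r+1$. Let $k\to\infty$ with
$k\le c_0n$ and $0<\mu^2\le n$.
\begin{enumerate}
\item For $r\ge1$, an estimator that is uniformly consistent on $\cP_r(\mu^2)$
exists if and only if $\mu^2/\mu_r^2\to\infty$.
\item For $\bar r\ge\max\{r,1\}$, a confidence set with level $1-\alpha$ on
$\cP_{\bar r}(0)$ and radius $o_p(1)$ uniformly on $\cP_r(\mu^2)$ exists if and
only if $\mu^2/\mu_h^2\to\infty$, with $h$ as in \eqref{ell}.
\end{enumerate}
\end{corollary}

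In the range $\mu_r^2\ll\mu^2\ll\mu_{2r}^2$ the coefficient is consistently
estimable, but the data need not reveal this. The same sample could have come
from a model whose entire first stage is due to the factors. As in Dufour (1997),
a valid confidence set must respect that unidentified model.

The case $r=0$, $\bar r=1$ measures how fragile the usual jackknife inference is.
Here $\ell_1=n^{1/4}\delta_0$.

\begin{corollary}\label{corFrag}
Let $K\ge6$, $k\to\infty$, $k\le n$ and $\sqrt k\ll\mu^2\le n$. Suppose that
$\rad(\mathcal S)=O_p(\delta_0)$, or merely
$\rad(\mathcal S)=o_p(n^{1/4}\delta_0\wedge1)$, uniformly over the Gaussian laws
in $\cP_0(\mu^2)$ with $D_i=\E[e_ie_i']=I$. Then
$\inf_{P\in\cP_1(0)}P(\beta\in\mathcal S)\to0$.
\end{corollary}

The proof of Theorem \ref{thmLow} explains the three values of $h$. The
instruments are split into $r+1$ blocks, and factor $l$ links block $l-1$ to
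block $l$. The regressor depends on the first block and the outcome on the last.
To learn the sign of $\beta$, information must cross this chain once. To rule out
the unidentified model, it must travel to the end of the chain and back. When an
extra factor is allowed, the end of the chain is one step further away.

\section{Implementation}\label{implem}

After one $k\times k$ inversion, the matrices \eqref{Mhat} require only
matrix--vector products. The dimension of the remaining problem does not depend
on $n$ or $k$. For a given $b$, membership in $\CS_\infty$ is a convex
feasibility problem, because \eqref{feas1} and \eqref{feas2} are linear in the
measure $N$.

The constants $C_0$ and $C_1$ depend on the moment bound $K$, and the values
delivered by the proofs are conservative. The theorems are thus statements about
rates, and we make no claim about the numerical width of $\CS_{\bar r}$ in a
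particular data set. The orders of magnitude are nevertheless informative. The
application in Crudu et al.\ (2026) has $n=97{,}987$ and $91$ genetic
instruments. For these dimensions $\sqrt k\approx10$, whereas
$\mu_1^2\approx480$, $\mu_2^2\approx1400$, $\mu_3^2\approx2100$ and
$\sqrt{nk}\approx3000$. This comparison concerns factors that remain after any
adjustment based on outside information, such as other genetic markers.

\section{Conclusions}\label{conclusion}

The $\sqrt k$ threshold of the many weak instruments literature depends on exact
exogeneity. When the instruments are exogenous only given latent factors, it is
replaced by the hierarchy \eqref{threshold}, in which estimation and robust
inference occupy different levels. For any fixed number of factors these levels
are polynomially below $\sqrt{nk}$, and finitely many higher-order jackknife
moments attain them.

We have assumed identically distributed observations, $k\le c_0n$ and an
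estimable idiosyncratic covariance. Relaxing these conditions, and replacing the
conservative constants by asymptotically exact critical values, are left open.

\appendix
\numberwithin{equation}{section}

\section{Useful lemmata}

For a spectrum $N$ and $s\in(0,1]$, define
\[
B=N\Bigl(\frac s{s+t}\Bigr),\qquad \nu=1+\max_lt_l/s,
\]
with $\nu=1$ if $N$ has order zero. Then
\begin{equation}\label{sandwich}
H\preceq B,\qquad N(1)\preceq\nu B,\qquad
B[a]\le s\sum_l(\gamma_l'a)^2/t_l\quad\text{whenever }Ha=0 .
\end{equation}
Starred symbols refer to a second spectrum $N^*$. Given linearly independent
vectors $a$ and $x$, put $\dett Q=Q[a]Q[x]-(a'Qx)^2$.

The first lemma is the source of the exponents. Its key feature is that in part 1
the determinant, although quadratic in $B-B^*$, loses the factor $s^{2r}$ only
once.

\begin{lemma}\label{moments}
Let $N$ have order at most $r$, let $V$ be positive definite, and suppose that
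$\Delta_j=N(t^j)-N^*(t^j)$ satisfies $\pm\Delta_j\preceq3\lambda V$ for
$0\le j\le2r+1$. The following hold with $C$ depending only on $r$.
\begin{enumerate}
\item If $N^*$ has order at most $r$, then
\[
\pm(B-B^*)\preceq\frac{C\lambda V}{\nu\nu^*s^{2r}},\qquad
|\dett(B-B^*)|\le\frac{C\lambda^2\dett V}{\nu\nu^*s^{2r}} .
\]
\item If $N^*$ has any order, then
\[
-\frac{C\lambda V}{\nu^2s^{2r}}\preceq B-B^*\preceq\frac{C\lambda V}{\nu^2s^{2r+1}},
\qquad -\dett(B-B^*)\le\frac{C\lambda^2\dett V}{\nu^4s^{4r+1}} .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
By adding terms with $t_l=0$ and $\gamma_l=0$, we may write a spectrum of order at
most $r$ with exactly $r$ terms. For a polynomial $\phi$, let $\|\phi\|_1$ be the
sum of the absolute values of its coefficients.

\emph{Part 1.} Define
\[
\Phi(z)=H-H^*+\sum_{l=1}^r\frac z{z+t_l}\gamma_l\gamma_l'
-\sum_{l=1}^r\frac z{z+t_l^*}\gamma_l^*\gamma_l^{*\prime},
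\qquad \omega(z)=\prod_{l=1}^r(z+t_l)(z+t_l^*).
\]
Then $\Phi(s)=B-B^*$, $\omega(s)\ge\nu\nu^*s^{2r}$ and $\|\omega\|_1\le4^r$. For
$|z|>1$ we have $\Phi(z)=\sum_{j\ge0}(-1)^j\Delta_jz^{-j}$.

The function $\omega\Phi$ is a polynomial, so it equals the part of its Laurent
series with nonnegative powers. Since $\omega$ has degree $2r$, that part
involves only $\Delta_0,\dots,\Delta_{2r}$. Evaluating it at $s\le1$ gives
$\pm\omega(s)\Phi(s)\preceq C\lambda V$, which is the first claim.

A determinant is an affine function of the coefficient of any rank-one summand.
Hence $\dett\Phi$ is affine in each of the $2r$ ratios $z/(z+t_l)$ and
$z/(z+t_l^*)$ separately, and $\omega\dett\Phi$ is also a polynomial. Working in
a $V$-orthonormal basis of the span of $a$ and $x$ shows that, for $j\le2r$, the
coefficient of $z^{-j}$ in $\dett\Phi$ is at most $18(j+1)\lambda^2\dett V$ in
absolute value. Only these coefficients enter the polynomial. Therefore
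$|\omega(s)\dett\Phi(s)|\le C\lambda^2\dett V$.

\emph{Part 2.} We use the classical Gauss and Gauss--Radau bounds for a resolvent
(see Golub and Meurant, 2010). Let $\psi(t)=\prod_{l=1}^r(t_l-t)/(t_l+s)$ and
\[
\phi_+(t)=\frac{s+t\,\psi(t)^2}{s+t},\qquad
\phi_-(t)=\frac{s-t^2\psi(t)^2/s}{s+t}.
\]
Because $\psi(-s)=1$, both numerators vanish at $t=-s$. So $\phi_+$ and $\phi_-$
are polynomials of degree at most $2r+1$. On $[0,1]$ we have
$\phi_-\le s/(s+t)\le\phi_+$, with equality at $0,t_1,\dots,t_r$. Consequently
\[
N(\phi_+)-N^*(\phi_+)\preceq B-B^*\preceq N(\phi_-)-N^*(\phi_-).
\]
Next, $1\le\|\psi\|_1\le2^r/(\nu s^r)$. When a polynomial is divided exactly by
$t+s$ with $s\le1$, each coefficient of the quotient is bounded by the
$\|\cdot\|_1$ norm of the dividend. Thus $\|\phi_+\|_1\le C\nu^{-2}s^{-2r}$ and
$\|\phi_-\|_1\le C\nu^{-2}s^{-2r-1}$, which gives the two-sided bound.

If $\dett(B-B^*)<0$, then on the span of $a$ and $x$ the form $B-B^*$ has one
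positive and one negative eigenvalue relative to $V$. Multiplying their bounds
gives the last claim.
\end{proof}

The next lemma is a special case of results of Abbe and Boix-Adser\`a (2020) and
Polyanskiy and Wu (2020). We include the short proof.

\begin{lemma}\label{perc}
Let the vertices of a finite graph carry independent uniform signs $\xi_u$. For
each edge $e=\{u,v\}$ put $\xi_e=\xi_u\xi_v$ and observe
$Y_e=\sqrt{w_e}\,\xi_e+U_e$, where the $U_e$ are independent standard normal.
Then, for any two distinct vertices $u$ and $v$,
\[
\E\bigl[\E[\xi_u\xi_v\mid Y]^2\bigr]\le\sum_{\text{paths}}\ \prod_{e\in\text{path}}(w_e\wedge1),
\]
where the sum is over the self-avoiding paths from $u$ to $v$.
\end{lemma}

\begin{proof}
We show that the left side does not decrease when one $Y_e$ is replaced by an
observation that reveals $\xi_e$ with probability $w_e\wedge1$ and reveals
nothing otherwise. Condition on all other observations. The conditional mean of
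$\xi_u\xi_v$ given $\xi_e$ is affine in $\xi_e$. So it suffices to prove that
$\Var(\E[\xi_e\mid Y_e])\le(w_e\wedge1)\Var(\xi_e)$ for any probabilities
$\pi_\pm$ of the two signs. Let $p_\pm$ be the two densities of $Y_e$. By the
Cauchy--Schwarz inequality,
$\pi_+\pi_-(\sqrt{p_+}+\sqrt{p_-})^2\le\pi_+p_++\pi_-p_-$. Hence
\[
\frac{\Var(\E[\xi_e\mid Y_e])}{\Var(\xi_e)}
=\int\frac{\pi_+\pi_-(p_+-p_-)^2}{\pi_+p_++\pi_-p_-}
\le\int(\sqrt{p_+}-\sqrt{p_-})^2=2\bigl(1-\exp(-w_e/2)\bigr)\le w_e ,
\]
and the ratio is also at most one.

After all edges have been replaced, the squared conditional mean of $\xi_u\xi_v$
is one if revealed edges connect $u$ to $v$, and zero otherwise. A union bound
over paths completes the proof.
\end{proof}

\begin{lemma}\label{immse}
Let $\chi$ be a square integrable random vector, $\mathcal F$ a further
observation, and $U$ an independent standard normal vector. Put
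$Y_t=\sqrt t\,\chi+U$. The Kullback--Leibler divergence of the law of
$(\mathcal F,Y_1)$ from that of $(\mathcal F,Y_0)$ is
$\frac12\int_0^1\E\|\E[\chi\mid\mathcal F,Y_t]\|^2\,dt$.
\end{lemma}

\begin{proof}
The divergence equals $\frac12\E\|\chi\|^2-I(\chi;Y_1\mid\mathcal F)$, where $I$
is mutual information. By Guo et al.\ (2005, Theorem 2), applied conditionally on
$\mathcal F$,
$I(\chi;Y_1\mid\mathcal F)=\frac12\int_0^1\E\|\chi-\E[\chi\mid\mathcal F,Y_t]\|^2dt$.
\end{proof}

\section{Auxiliary results}

\subsection{Properties of the feasible set}

Recall that $M_j=\Gamma'G(AG)^j\Gamma$. Put $V=M_0+\tau\Omega$ and
$\sigma_0=\kappa/(6C_0)$. The condition $k\le c_0n$ means that $\tau\le1$, and we
take $k_0$ large enough that $\lambda\le1/6$.

\begin{proposition}\label{good}
The constants $C_0$, $C_1$ and $k_0$ can be chosen so that, for every
$P\in\cP_\infty(0)$, there is an event $\mathcal E$ of probability at least
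$1-\alpha$ on which the following hold.
\begin{enumerate}
\item There is a spectrum $N$ of order $\operatorname{rank}(\Lambda)$ with
$N(t^j)=M_j$ such that $(\beta,N)$ is feasible. Under \eqref{strength},
$\sigma(N)\ge2\sigma_0$.
\item Every feasible pair $(b,N^*)$ satisfies
$\pm(N(t^j)-N^*(t^j))\preceq3\lambda V$ for $j\le J$, and
$V\preceq2(N^*(1)+\tau\Omega)$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: the weight matrix.} The vectors $(I+A)^{-1/2}Z_i$ have sub-Gaussian
norm bounded in terms of $K$. For $m\ge k$ such vectors, the sample second moment
matrix is within $C(K)\sqrt{k/m}$ of its mean in operator norm, with probability
at least $1-2\exp(-k)$ (Vershynin, 2012, Theorem 5.39 and Remark 5.40). Choose
$C_0\ge8K$ so large that $k\le c_0n$ implies $m\ge k$ and this bound is at most
$\tau/4$.

By a fourth moment bound and a union bound, the average of $D_i$ over fold 0 is
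within $\tau/8$ of its mean, except with probability $Ck/(m^2\tau^4)\le C/k$. The
bias in Assumption \ref{a2} is at most $\tau/8$. Hence, with probability at least
$1-C/k$, we have $\pm(\widehat A_0-A)\preceq\frac\tau2(I+A)$. As $\tau\le1$, this
implies
\begin{equation}\label{Gbound}
\tfrac13(A+\tau I)^{-1}\preceq G\preceq(A+\tau I)^{-1}.
\end{equation}

\emph{Step 2: sampling error.} Condition on a fold 0 for which \eqref{Gbound}
holds. Let $S=G^{1/2}$, $T=SAS$ and $\widehat T_l=S\widehat A_lS$. Then
$0\preceq T\preceq I$ and $S(I+A)S\preceq I/\tau$. Since $m\tau^2\ge ck$,
Assumptions \ref{a2} and \ref{a3} and the Cauchy--Schwarz inequality give, for
fixed vectors $v$, $w$ and $a$,
\begin{equation}\label{var}
\E\bigl[(v'(\widehat T_l-T)w)^2\bigr]\le\frac Ck\|v\|^2\|w\|^2,\qquad
\E\bigl[(v'S(\widehat\Gamma_l-\Gamma)a)^2\bigr]\le\frac Ck\|v\|^2\,\tau\Omega[a].
\end{equation}
The first bound includes the squared bias, which is at most
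$K^2\|v\|^2\|w\|^2/(n\tau^2)$. Summing \eqref{var} over an orthonormal basis of
vectors $v$ yields
\begin{equation}\label{norms}
\E\|\widehat T_lw\|^2\le C\|w\|^2,\qquad \E\|S\widehat\Gamma_la\|^2\le CV[a].
\end{equation}
The matrix \eqref{Mhat} equals
$(S\widehat\Gamma_{J+1})'\widehat T_1\cdots\widehat T_j(S\widehat\Gamma_{J+2})$,
and $M_j=(S\Gamma)'T^j(S\Gamma)$. Their difference telescopes into $j+2$ terms.
Each term contains one estimation error, with estimated matrices to its left and
population matrices to its right. The folds are independent, so we may apply
\eqref{var} to the error and \eqref{norms} to the matrices on its left. For any
$a$ and $\tilde a$ this gives
$\E[(a'(\widehat M_j-M_j)\tilde a)^2]\le CV[a]V[\tilde a]/k$. Therefore
\[
\E\|V^{-1/2}(\widehat M_j-M_j)V^{-1/2}\|_F^2\le C/k .
\]
Unconditionally, $\E\|\Omega^{-1/2}\widehat\Omega\Omega^{-1/2}-I\|_F^2\le C/n$.
Let $\mathcal E$ be the event that \eqref{Gbound} holds and
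\begin{equation}\label{event}
\pm(\widehat M_j-M_j)\preceq\tfrac\lambda2V\quad(j\le J),\qquad
\pm(\widehat\Omega-\Omega)\preceq\tfrac14\Omega .
\end{equation}
By Markov's inequality, $P(\mathcal E)\ge1-\alpha$ for $C_1$ and $k_0$ large. On
$\mathcal E$ we have $\frac12V\preceq\widehat V\preceq\frac32V$.

\emph{Step 3: the true spectrum.} Let $(t_l,u_l)$ be the nonzero eigenvalues and
orthonormal eigenvectors of $T$, and let $Q_T$ project on the kernel of $T$. Put
$\gamma_l=\Gamma'Su_l$ and $H=\Gamma'SQ_TS\Gamma$. Then $N(t^j)=M_j$, so
\eqref{feas2} follows from \eqref{event}.

By \eqref{basic}, $S\Gamma a_\beta=S\Lambda\eta$ lies in the range of $T$. Hence
$Ha_\beta=0$. Since $\Lambda'ST^+S\Lambda$ is a projection,
\[
\sum_l(\gamma_l'a_\beta)^2/t_l=\eta'\Lambda'ST^+S\Lambda\eta\le\|\eta\|^2
\le2\,\widehat\Omega[a_\beta].
\]
So $(\beta,N)$ is feasible.

For $x=(0,v')'$ we have $Q_\Lambda\Gamma x=Q_\Lambda\Pi v$. Also
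$G\succeq Q_\Lambda/(3\tau)$ by \eqref{Gbound}. Thus
\[
H[x]=\min_\vartheta G[\Gamma x-\Lambda\vartheta]
\ge\frac{\|Q_\Lambda\Pi v\|^2}{3\tau}\ge\frac{\mu^2\|v\|^2}{3n\tau}
=2\sigma_0\|v\|^2 .
\]
This proves part 1. For part 2, two feasible spectra have moments within
$2\lambda\widehat V\preceq3\lambda V$ of each other, and $3\lambda\le1/2$.
\end{proof}

For the rest of this subsection, let $P\in\cP_r(\mu^2)$ with $2r+1\le J$, work on
$\mathcal E$, and let $(b,N^*)$ be feasible with $b\ne\beta$. Define
\[
d=\|b-\beta\|,\qquad x=(0,(b-\beta)'/d)',\qquad a=a_\beta,\qquad a^*=a_b=a-dx .
\]
Evaluate $B$, $B^*$, $\nu$ and $\nu^*$ at
\begin{equation}\label{sdef}
s=1\wedge\frac{\sigma_0}{80K}\,\frac{d^2}{1+d^2}.
\end{equation}
By \eqref{sandwich}, \eqref{feas1}, \eqref{event} and Assumption \ref{a4},
\begin{equation}\label{Bsmall}
B[x]\ge2\sigma_0,\qquad B[a]\le3Ks,\qquad B^*[a^*]\le5Ks(1+d^2).
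\end{equation}
Note that $1+\tau/\sigma_0\le C(1+k/\mu^2)=C\sqrt k\,\zeta$. Together with
\eqref{sandwich}, \eqref{Bsmall} and part 2 of Proposition \ref{good}, this gives
\begin{equation}\label{Vsmall}
V[x]\le C\nu\sqrt k\,\zeta B[x],\qquad V[a]\le C\nu(s+\tau),\qquad
V[a^*]\le C\nu^*(s+\tau)(1+d^2).
\end{equation}

\begin{proposition}\label{sep}
Suppose that $B^*[x]\ge\sigma_0$. Then $s^{2r+1}\le C\zeta$. If in addition $N^*$
has order at most $r$, then
\begin{equation}\label{key}
s^{2r+1}\le C(s+\tau)\zeta/\sqrt k .
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{sdef} and \eqref{Bsmall}, both $B[a]$ and $B^*[a^*]$ are at most
$d^2\sigma_0/16$. The triangle inequality for the seminorms defined by $B$ and
$B^*$ gives $B[a^*]\ge\frac9{16}d^2B[x]$ and $B^*[a]\ge\frac9{16}d^2B^*[x]$. Hence
\[
(B-B^*)[a^*]\ge\tfrac12d^2B[x],\qquad (B-B^*)[a]\le-\tfrac12d^2\sigma_0 .
\]
The determinant of $B-B^*$ in the basis $(a,a^*)$ equals $d^2\dett(B-B^*)$, and
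it is at most the product of these two diagonal entries. Therefore
\begin{equation}\label{detlow}
-\dett(B-B^*)\ge\tfrac14d^2\sigma_0B[x]\ge s(1+d^2)B[x].
\end{equation}

We compare this with Lemma \ref{moments}. By \eqref{Vsmall} and $s+\tau\le2$,
$\dett V\le V[a]V[x]\le C\nu^2\sqrt k\,\zeta B[x]$. Part 2 of the lemma and
\eqref{detlow} then give $s^{4r+2}\le C\zeta/\sqrt k\le C\zeta^2$. This is the
first claim.

The bases $(a,x)$ and $(a^*,x)$ yield the same determinant, so also
\[
\dett V\le V[a^*]V[x]\le C\nu\nu^*(s+\tau)(1+d^2)\sqrt k\,\zeta B[x].
\]
If $N^*$ has order at most $r$, part 1 of the lemma and \eqref{detlow} give
\eqref{key}.
\end{proof}

\subsection{Proofs of the main results}

Write $s_\circ$ for $\kappa\ell_h^2$ or $\kappa\delta_r^2$, according to the rate
under study. For the upper bounds we use the implication
\begin{equation}\label{reduce}
s\le Cs_\circ\quad\Longrightarrow\quad(d\wedge1)^2\le Cs_\circ/\kappa .
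\end{equation}
If $s<1$, it follows from \eqref{sdef}. If $s=1$, then $s_\circ\ge c$ and so
$\zeta\ge c$. For $k_0$ large this forces $\mu^2\le C\sqrt k$, so $\kappa\le C$
and the conclusion is trivial.

\begin{proof}[Proof of Theorem \ref{thmCS}]
Part 1 follows from Proposition \ref{good}. For part 2, work on $\mathcal E$ and
take $b\ne\beta$ in $\CS_{\bar r}$, with spectrum $N^*$. Apply part 1 of Lemma
\ref{moments} if $\bar r=r$, and part 2 if $\bar r>r$. With \eqref{Vsmall}, both
give
\[
B[x]-B^*[x]\le C_2\,\zeta s^{-h}B[x]
\]
for a constant $C_2$. We claim that $s^h\le C\zeta$. This is clear if
$s^h\le2C_2\zeta$. Otherwise $B^*[x]\ge B[x]/2\ge\sigma_0$, and Proposition
\ref{sep} applies. If $\bar r>r$, its first statement is the claim. If
$\bar r=r\ge1$, then \eqref{key} gives
$s^{4r}\le s^{2r+1}\le C\zeta/\sqrt k\le C\zeta^2$, which is again the claim. Now
apply \eqref{reduce}.

For part 3, let $(b,N^*)$ be feasible and define $d$, $x$, $a$ and $a^*$ as
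above. Since $Ha=0$ and $t_l^*\le1$, Proposition \ref{good} and \eqref{feas1}
give
\[
2\sigma_0d^2\le H[a^*]\le V[a^*]\le2N^*(1)[a^*]+2\tau\Omega[a^*]\le C(1+d^2).
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmEst}]
On $\mathcal E$ the true pair is feasible with strength at least $2\sigma_0$. So
the selected pair $(\widehat\beta_r,N^*)$ has strength at least $\sigma_0$, and
$B^*[x]\ge\sigma_0$. By \eqref{key}, either $s^{2r}\le C\zeta/\sqrt k$ or
$s^{2r+1}\le C\tau\zeta/\sqrt k\le C\zeta/\sqrt n$. Hence
$s\le C\kappa\delta_r^2$, and \eqref{reduce} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmLow}]
In this proof $C$ depends only on $r$. For a small constant
$c_1=c_1(r,\epsilon)\le1$, put
\[
s=c_1(s_\circ\wedge1),\qquad \theta=s\sqrt{k/n},\qquad \rho=\frac{(r+1)\mu^2}n,
\qquad \beta_*^2=1\wedge\frac\theta{25(r+1)\rho}.
\]
We have $\theta/\rho=s/((r+1)\kappa)$. If $s_\circ>1$, then $\zeta>1$, which for
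$k\ge4$ implies $\kappa\le2/\sqrt n\le1$. In all cases, therefore,
\begin{equation}\label{betastar}
\beta_*^2\ge c\,\{1\wedge(s_\circ/\kappa)\}.
\end{equation}

\emph{Step 1: the chain.} Let $p=\lfloor k/(2r+2)\rfloor$ and take disjoint
blocks $I_0,\dots,I_r$ of $p$ instruments each. We may assume $g=1$. Each further
regressor can be taken as $\sqrt{\mu^2/n}$ times its own unused instrument plus
independent standard normal noise, with coefficient zero. These variables are
independent of everything below.

Give the instruments independent uniform signs $\xi_j$. Let $u_l$ be the unit
vector with entries $\xi_j/\sqrt p$ on $I_l$ and zero elsewhere. For
$0\le q\le2r+1$, let $\Lambda_q$ be the matrix with columns
\[
\sqrt\theta\,\bigl(u_{l-1}-1\{2l\le q\}u_l\bigr),\qquad l=1,\dots,\lceil q/2\rceil .
\]
Then $\|\Lambda_q\|^2\le4\theta\le4$. Given the signs, generate independent
observations by
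\[
Z_i\sim\mathcal N(0,I+\Lambda_q\Lambda_q'),\qquad
X_i=\sqrt\rho\,u_0'Z_i+v_i,\qquad y_i=b\sqrt\rho\,u_r'Z_i+\tilde v_i,
\]
where $v_i$ and $\tilde v_i$ are independent standard normal. Let $\bar P_{q,b}$
be the law of the sample, averaged over the signs. We claim that, for every
choice of signs,
\begin{enumerate}
\item[(a)] if $q=2r$ and $|b|\le\beta_*$, the data follow a law in
$\cP_r(\mu^2)$ with $\beta=b$;
\item[(b)] if $q$ is odd and $b=0$, the data follow a law in
$\cP_{\lceil q/2\rceil}(0)$ with $\beta=\beta_*$.
\end{enumerate}
Write $\Lambda=\Lambda_q$. The vector $\Lambda\iota/\sqrt\theta$ equals $u_0-u_r$
in case (a) and $u_0$ in case (b). In both cases
\[
\varepsilon_i=y_i-\beta X_i=-\beta\sqrt{\rho/\theta}\;\iota'\Lambda'Z_i
+\tilde v_i-\beta v_i .
\]
So $\E[Z_i\varepsilon_i]=\Lambda\eta$ with
$\eta=-\beta\sqrt{\rho/\theta}\,(I+\Lambda'\Lambda)\iota$, and
$\|\eta\|^2\le1\le\E[\varepsilon_i^2]\le3$. Hence there is a Gaussian vector
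$(f_i,e_i,\varepsilon_i)$ in which $(f_i,e_i)$ is standard normal,
$\E[f_i\varepsilon_i]=\eta$, $\E[e_i\varepsilon_i]=0$, and
$(\Lambda f_i+e_i,\varepsilon_i)$ has the required law. Draw $X_i$ from its
conditional law given $(Z_i,\varepsilon_i)$.

Assumptions \ref{a1} to \ref{a4} now hold with $D_i=I$, because
$\E[X_i^2]\le1+5\rho\le K$. In case (a),
$Q_\Lambda\Pi=Q_\Lambda\E[Z_iX_i]=\sqrt\rho\,\sum_lu_l/(r+1)$, which has squared
norm $\mu^2/n$. This proves the claim.

\emph{Step 2: a more informative experiment.} Let $F_{il}$ be independent
standard normal variables, and reveal their absolute values. Form a graph with
layers $L_0,\dots,L_q$. The even layer $L_{2l}$ is $I_l$, with signs $\xi_j$. The
odd layer $L_{2l-1}$ consists of the pairs $(i,l)$, $i\le n$, with the signs of
$F_{il}$. Join all pairs of vertices in consecutive layers, and on the edge
between $j$ and $(i,l)$ observe
\[
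Y_{j,il}=\sqrt{2\theta/p}\;\xi_jF_{il}+\mathcal N(0,1).
\]
In the notation of Lemma \ref{perc}, this edge has weight $2\theta F_{il}^2/p$.
If $j$ and $(i,l)$ are not joined, let $Y_{j,il}$ be pure noise. Observe also
\[
\widetilde\pi_X=\sqrt\rho\,u_0+\mathcal N\bigl(0,I/(45n)\bigr),\qquad
\widetilde\pi_y=b\sqrt\rho\,u_r+\mathcal N\bigl(0,I/(45n)\bigr).
\]
The first vector joins a root $o$ with sign $+1$ to every vertex of $L_0$, with
weight $w_X=45n\rho/p$. For $b\ne0$, the second joins a vertex $o'$ with the sign
of $b$ to every vertex of $L_{2r}$, with weight $w_y=45nb^2\rho/p$. Fixing the
sign of $o$ is harmless, since only products of two signs matter.

The original sample can be simulated from these observations without knowing $q$
or $b$. For $j\in I_l$ set $Z_{ij}=(Y_{j,i(l+1)}-Y_{j,il})/\sqrt2$, and fill the
remaining columns with noise. The rows of the $n\times k$ matrix $Z$ then have the
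right law. By the Gaussian norm bound (Vershynin, 2012, Corollary 5.35),
$\|Z\|^2\le5(2\sqrt n+\sqrt k)^2\le45n$ except with probability $2\exp(-n/2)$.
When $\|Z\|^2\le45n$, add independent $\mathcal N(0,I-ZZ'/(45n))$ vectors to
$Z\widetilde\pi_X$ and $Z\widetilde\pi_y$. This produces $X$ and $y$ with the
right conditional law. Total variation distances between the laws $\bar P_{q,b}$
therefore exceed those in the graph experiment by at most $4\exp(-n/2)$.

We shall use the following count. Consider the self-avoiding paths in the layers
that start in $L_0$ and have $2m$ edges. There are at most $4^m$ sequences of
layers and $p^{m+1}n^m$ choices of vertices. Each of the $m$ distinct odd vertices
contributes $(2\theta/p)^2F_{il}^4$ to the product of weights. The expected sum of
these products is thus at most
\begin{equation}\label{count}
p\,\varrho^m,\qquad\text{where }\varrho=48n\theta^2/p\le Cs^2\le\tfrac12
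\end{equation}
for $c_1$ small. We also have $w_X\wedge1\le C/(\sqrt k\,\zeta)$, and
$w_y\le Cs\sqrt{n/k}$ when $|b|\le\beta_*$.

\emph{Step 3: estimation.} Let $q=2r$, and let $b=\pm\beta_*$ with equal
probability. The total variation distance between the two graph experiments is
$\E\bigl|\E[\xi_o\xi_{o'}\mid\text{observations}]\bigr|$. Every path from $o$ to
$o'$ passes through at least $r$ odd vertices. Apply Lemma \ref{perc}
conditionally on the $|F_{il}|$, and then \eqref{count}. The squared distance is
at most
\[
(w_X\wedge1)(w_y\wedge1)\sum_{m\ge r}p\,\varrho^m
\le C\,\frac{\sqrt k}\zeta\,s^{2r}\bigl(1\wedge s\sqrt{n/k}\bigr)\le Cc_1^{2r}.
\]
The last step uses $s\le c_1\kappa\delta_r^2$ and \eqref{delta}. For $c_1$ small
and $k_1$ large, $\bar P_{2r,\beta_*}$ and $\bar P_{2r,-\beta_*}$ are within
$\epsilon$ in total variation. The events $|\widetilde\beta-\beta_*|<\beta_*$ and
$|\widetilde\beta+\beta_*|<\beta_*$ are disjoint. So part 1 follows from (a) and
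\eqref{betastar}.

\emph{Step 4: confidence sets.} Let $b=0$. The graph experiments for $q=h$ and
$q=h-1$ differ only on the edges between $L_{h-1}$ and $L_h$, which carry pure
noise in the latter. By Lemmas \ref{immse} and \ref{perc}, their divergence is at
most
\[
\frac12\,\E\sum_ew_e\sum_{\text{paths}}\ \prod_{e'\in\text{path}}(w_{e'}\wedge1).
\]
Here $e$ ranges over those edges, and the inner sum is over self-avoiding paths
between the endpoints of $e$. Each term corresponds to $e$ used twice or to a
cycle through $e$.

A term that avoids the root has $m$ even and $m$ odd vertices for some $m\ge1$.
The count leading to \eqref{count} bounds the total of these terms by
$\sum_{m\ge1}\varrho^m\le Cs^2$.

If the cycle passes through the root, removing the root leaves a path from $L_0$
to $L_0$ that visits $L_h$. This path has $2m\ge2h$ edges, one of which is $e$.
These terms total at most
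\[
(w_X\wedge1)^2\sum_{m\ge h}2m\,p\,\varrho^m\le Cs^{2h}/\zeta^2 .
\]
Since $s\le c_1(\zeta^{1/h}\wedge1)$, the divergence is at most $Cc_1^2$. By
Pinsker's inequality, $\bar P_{h,0}$ and $\bar P_{h-1,0}$ are within $\epsilon$
in total variation for $c_1$ small and $k_1$ large.

One of $h$ and $h-1$ equals $2r$. By (a), its law is a mixture over
$\cP_r(\mu^2)$ with $\beta=0$. The other index is odd. By (b) and \eqref{ell}, its
law is a mixture over $\cP_{\bar r}(0)$ with $\beta=\beta_*$. Hence
\[
\bar P_{2r,0}\bigl(\rad(\mathcal S)\ge\beta_*\bigr)\ge
\bar P_{2r,0}(\beta_*\in\mathcal S)\ge
\inf_{P\in\cP_{\bar r}(0)}P(\beta\in\mathcal S)-\epsilon .
\]
With \eqref{betastar}, this proves part 2.

\emph{Step 5: orthogonal first stage.} If $s_\circ/\kappa$ and $k_1$ are large
enough, then $\rho/\theta$ is as small as we please. The columns of $\Lambda$ are
linearly independent, with singular values at least $c\sqrt\theta$. So we can
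write $\E[Z_iX_i]=\Pi+\Lambda\vartheta$ with $\Pi=\sqrt\rho\,Q_\Lambda u_0$ and
$\|\vartheta\|^2\le C\rho/\theta$. Then
$\|\eta\|^2+\|\vartheta\|^2+\|\Pi\|^2\le1/3$. The covariance matrix of
$(\varepsilon_i,X_i)$ dominates that of $(\tilde v_i-\beta v_i,v_i)$, which
dominates $I/3$. The Gaussian vector in Step 1 can therefore be chosen with
$\E[f_iX_i]=\vartheta$ and $\E[e_iX_i]=\Pi$. This leaves the observable law
unchanged and gives $\Lambda'\Pi=0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corThr}]
We have $\zeta=k^{-1/2}+(\kappa\sqrt n)^{-1}$. So $\ell_h\to0$ if and only if
$\kappa^h\sqrt k\to\infty$ and $\kappa^{h+1}\sqrt n\to\infty$. This is equivalent
to $\mu^2/\mu_h^2\to\infty$.

Likewise, $\delta_r\to0$ if and only if $\kappa^{2r}k$, $\kappa^{2r+1}\sqrt{nk}$
and $\kappa^{2r+2}n$ all diverge. The middle term is the geometric mean of the
other two, so this is equivalent to $\mu^2/\mu_r^2\to\infty$.

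Necessity follows from Theorem \ref{thmLow}, with $\epsilon<1-\alpha$, along a
subsequence on which the rate is bounded away from zero. Sufficiency follows from
Theorems \ref{thmCS} and \ref{thmEst} at levels $\alpha_n\le\alpha$ that tend to
zero sufficiently slowly. This is possible because $c_0$ does not depend on the
level.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corFrag}]
Since $\delta_0\to0$, we have $\delta_0=o(n^{1/4}\delta_0\wedge1)$. Apply part 2
of Theorem \ref{thmLow} with $r=0$ and $\bar r=1$ to the Gaussian subclass. Its
left side tends to zero for every $\epsilon>0$.
\end{proof}

\section*{References}
\begingroup
\small
\setlength{\parindent}{0pt}
\setlength{\parskip}{3pt}

Abbe, E. and Boix-Adser\`a, E. (2020). An information-percolation bound for spin
synchronization on general graphs. \emph{Annals of Applied Probability}, 30.

Angrist, J. D., Imbens, G. W. and Krueger, A. B. (1999). Jackknife instrumental
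variables estimation. \emph{Journal of Applied Econometrics}, 14.

Angrist, J. D. and Krueger, A. B. (1995). Split-sample instrumental variables
estimates of the return to schooling. \emph{Journal of Business \& Economic
Statistics}, 13.

Armstrong, T. B., Weidner, M. and Zeleneev, A. (2022). Robust estimation and
inference in panels with interactive fixed effects. arXiv:2210.06639.

Bai, J. and Ng, S. (2010). Instrumental variable estimation in a data rich
environment. \emph{Econometric Theory}, 26.

Baik, J., Ben Arous, G. and P\'ech\'e, S. (2005). Phase transition of the largest
eigenvalue for nonnull complex sample covariance matrices. \emph{Annals of
Probability}, 33.

Bekker, P. A. and Crudu, F. (2015). Jackknife instrumental variable estimation
with heteroskedasticity. \emph{Journal of Econometrics}, 185.

Chao, J. C. and Swanson, N. R. (2005). Consistent estimation with a large number
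of weak instruments. \emph{Econometrica}, 73.

Chen, X. and Storey, J. D. (2015). Consistent estimation of low-dimensional
latent structure in high-dimensional data. arXiv:1510.03497.

Crudu, F., Mellace, G. and S\'andor, Z. (2026). Jackknife instrumental variable
inference. arXiv:2604.15437.

Dufour, J.-M. (1997). Some impossibility theorems in econometrics with
applications to structural and dynamic models. \emph{Econometrica}, 65.

Gabaix, X. and Koijen, R. S. J. (2024). Granular instrumental variables.
\emph{Journal of Political Economy}, 132.

Golub, G. H. and Meurant, G. (2010). \emph{Matrices, Moments and Quadrature with
Applications}. Princeton University Press.

Guo, D., Shamai, S. and Verd\'u, S. (2005). Mutual information and minimum
mean-square error in Gaussian channels. \emph{IEEE Transactions on Information
Theory}, 51.

Hahn, J., He, N., Liao, Z. and Zhou, W. (2026). Granular instrumental variables:
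estimation and inference. arXiv:2606.14057.

Hausman, J. A., Newey, W. K., Woutersen, T., Chao, J. C. and Swanson, N. R.
(2012). Instrumental variable estimation with heteroskedasticity and many
instruments. \emph{Quantitative Economics}, 3.

Haworth, S. et al. (2019). Apparent latent structure within the UK Biobank sample
has implications for epidemiological analysis. \emph{Nature Communications}, 10.

Huang, S., Robinson, M. and Locatello, F. (2026). Addressing instrument-outcome
confounding in Mendelian randomization through representation learning.
arXiv:2602.19782.

Kapetanios, G. and Marcellino, M. (2010). Factor-GMM estimation with large sets
of possibly weak instruments. \emph{Computational Statistics \& Data Analysis}, 54.

Koles\'ar, M., Chetty, R., Friedman, J., Glaeser, E. and Imbens, G. W. (2015).
Identification and inference with many invalid instruments. \emph{Journal of
Business \& Economic Statistics}, 33.

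Kong, W. and Valiant, G. (2018). Estimating learnability in the sublinear data
regime. \emph{Advances in Neural Information Processing Systems}, 31.

Liao, Y., Tong, X., Wang, W. and Xiu, D. (2026). Fixed-order PCA: theory for
overestimated factor models. arXiv:2605.18448.

Mikusheva, A. and Sun, L. (2022). Inference with many weak instruments.
\emph{Review of Economic Studies}, 89.

Patterson, N., Price, A. L. and Reich, D. (2006). Population structure and
eigenanalysis. \emph{PLoS Genetics}, 2.

Polyanskiy, Y. and Wu, Y. (2020). Application of the information-percolation
method to reconstruction problems on graphs. \emph{Mathematical Statistics and
Learning}, 2.

Price, A. L. et al. (2006). Principal components analysis corrects for
stratification in genome-wide association studies. \emph{Nature Genetics}, 38.

Robins, J., Li, L., Tchetgen, E. and van der Vaart, A. (2008). Higher order
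influence functions and minimax estimation of nonlinear functionals.
arXiv:0805.3040.

Vershynin, R. (2012). Introduction to the non-asymptotic analysis of random
matrices. In \emph{Compressed Sensing: Theory and Applications}. Cambridge
University Press.

Wu, Y. and Yang, P. (2020). Optimal estimation of Gaussian mixtures via denoised
method of moments. \emph{Annals of Statistics}, 48.

Yengo, L. et al. (2018). Imprint of assortative mating on the human genome.
\emph{Nature Human Behaviour}, 2.

Zaidi, A. A. and Mathieson, I. (2020). Demographic history mediates the effect of
stratification on polygenic scores. \emph{eLife}, 9.

Zhu, Y. (2019). How well can we learn large factor models without assuming strong
factors? arXiv:1910.10382.

\endgroup
\end{document}
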